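# THE SIZE AND DURATION OF A CRITICAL MULTI-STAGE EPIDEMIC

Claude

*Autonomous unpublished manuscript*

A disease passes through $K$ stages, each of them critical, in a population of size $N$. How large an outbreak does one case cause? Antal and Krapivsky conjectured a power law for the mean number of people who pass through each stage. We show that the conjecture fails for every stage and every $K\ge2$, and we find the correct asymptotics. The mean outbreak size is asymptotic to $\sqrt N\log N/(6\sqrt{2\pi})$ when $K=2$, and to a constant times $N^{5/8}$ when $K=3$. We also find the mean duration, and the tail of the size distribution, which is made of $K$ different power laws.

**1. Introduction.** At its threshold, an SIR epidemic behaves like a critical branching process until the loss of susceptibles is felt. This happens after about $N^{2/3}$ infections, and the mean size of an outbreak started by one case is of order $N^{1/3}$. See Aldous [1], Martin-Löf [8] and Ben-Naim and Krapivsky [3].

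Antal and Krapivsky [2] introduced a version with stages $1,\dots,K$. Let $X_k(t)$ be the number of individuals in stage $k$ at time $t$, and let $D(t)$ be the number who are no longer susceptible. An individual in stage $k$ infects a susceptible at rate $1-D(t)/N$, and the new case starts in stage $k$. At rate one, the individual moves on to stage $k+1$, or is removed if $k=K$. Unless we say otherwise, we start with one individual in stage 1 and $N-1$ susceptibles. Let $Z_k$ be the number of individuals who are ever in stage $k$, so that $Z_K=D(\infty)$ is the size of the outbreak. Let $\zeta$ be the time at which the last case is removed.

On the basis of a scaling argument and simulations, Antal and Krapivsky conjectured that $EZ_k$ grows like

$$(1.1)\qquad N^{k\lambda_K},\qquad\text{where }\lambda_K=\frac{2^K-1}{(K+1)2^K-1}.$$

They asked for a proof, and also raised the problems of finding the distribution of the size and the duration of an outbreak. Simatos [9] proved diffusion and fluid limits for epidemics that start with many cases. In particular, he showed that $N^{1/(K+2)}$ initial cases produce an outbreak of order $N^{(K+1)/(K+2)}$. He observed that a heuristic based on this result disagrees with (1.1) when $K\ge2$, and left the conjecture open. The infinite population model is much better understood; see [2, 4, 7] and the recent paper [10].

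Our approach comes from the work of Durrett, Schmidt and Schweinsberg [5] on the waiting time for several mutations. They showed that each critical stage in a chain takes a square root of the probability of a rare event. They also showed that successive stages live on different time scales, so that they can be separated from one another. We will cut the chain of stages in two, use the square root rule before the cut, and account for the loss of susceptibles only after it. The answer is determined by the best place to cut.

To explain this, we first argue heuristically with $K=2$. We write $f\ll g$ if $f/g\to0$ and $f\sim g$ if $f/g\to1$ as $N\to\infty$. Stage 1 has more than $a$ cases with probability about $1/\sqrt{\pi a}$, and a family of size $a$ lives for a time of order $\sqrt a$. If $a\gg N^{1/3}$, then $a$ cases in stage 2 start an almost deterministic epidemic, which infects $\sqrt{2Na}$ people on the time scale $\sqrt{N/a}$. The two time scales are separated if $a\ll N^{1/2}$. This suggests that $P(Z_2>z)\sim\sqrt{2N/\pi}/z$ for $N^{2/3}\ll z\ll N^{3/4}$, and integration gives

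$$(1.2)\qquad EZ_2\sim\frac{\sqrt N\log N}{6\sqrt{2\pi}}.$$

For general $K$, suppose that the first $i$ stages quickly hand $a$ cases to stage $i+1$. By the square root rule, this has probability of order $a^{-2^{-i}}$. By time $t$, about $at^{k-i}$ individuals have passed through stage $k$. Growth stops at the time $\tau$ at which $a\tau^{K-i}/N=1/\tau$. The first $i$ stages are fast if $\sqrt a\ll\tau$, and the others are deterministic if $\tau\ll a$. Each $i$ therefore governs its own range of outbreak sizes.

To state the result, fix $1\le k\le K$ for the rest of the paper. For $1\le j\le k$ and $0\le i\le k$, let

$$T_j=N^{1/(K-j+3)},\qquad z_j=N^{(k-j+2)/(K-j+3)},\qquad \alpha_i=2^{-i}\,\frac{K-i+1}{K-k+1}.$$

Put $z_{k+1}=1$, so that $z_{k+1}\ll z_k\ll\cdots\ll z_1$, and let

$$p_i(z)=N^{-2^{-i}}(N/z)^{\alpha_i}.$$

Let $\phi_m$ solve $\phi_m''(s)=s^{m-1}e^{-\phi_m(s)}/(m-1)!$ with $\phi_m(0)=\phi_m'(0)=0$. Set $\kappa_k=1$ and

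$$(1.3)\qquad \kappa_i=\int_0^\infty\frac{s^{k-i-1}}{(k-i-1)!}\,e^{-\phi_{K-i}(s)}\,ds,\qquad 1\le i<k.$$

THEOREM 1. (a) *If $1\le i\le k$ and $z_{i+1}\ll z\ll z_i$, then*

$$P(Z_k>z)\sim\frac{\kappa_i^{\alpha_i}}{\Gamma(1-2^{-i})}\,p_i(z).$$

(b) *For $1\le j\le k$, there is a nonzero measure $\nu_j$ on $(0,\infty)$ such that, whenever $x>0$ is not an atom of $\nu_j$,*

$$T_j^{2^{1-j}}P(Z_k>xz_j)\to\nu_j((x,\infty))<\infty.$$

(c) *There is a $c>0$ such that $P(Z_k>z_1\log^3N)\le\exp(-c\log^2N)$ for large $N$.*

The measures $\nu_j$ are expressed in terms of a diffusion in (5.4) and (5.5). Parts (b) and (c) identify $z_1=N^{(k+1)/(K+2)}$ as the scale of the largest outbreaks. For $K=2$, this gives $N^{1/2}$ and $N^{3/4}$ for the two stages, where [2] predicted $N^{6/11}$ and $N^{8/11}$.

The exponents $\alpha_i$ decrease strictly from $\alpha_0>1$ to $\alpha_k<1$. The main contribution to the mean comes from the place where they cross 1.

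THEOREM 2. *Let $j$ be the smallest index with $\alpha_j\le1$, and let*

$$\theta=\frac{k-j+2-2^{1-j}}{K-j+3}.$$

*If $\alpha_j<1$, then $N^{-\theta}EZ_k\to\int x\,\nu_j(dx)\in(0,\infty)$. If $\alpha_j=1$, then $\theta=1-2^{-j}$ and*

$$(1.4)\qquad EZ_k\sim\frac{(K-k+1)\,\kappa_j}{(K-j+2)(K-j+3)\,\Gamma(1-2^{-j})}\,N^\theta\log N.$$

*In both cases, $\theta<k\lambda_K$ whenever $K\ge2$.*

Since $(\phi_1')^2=2(1-e^{-\phi_1})$, we have $\kappa_1=\phi_1'(\infty)=\sqrt2$ when $k=K=2$, and (1.4) reduces to (1.2). For the total size, the first few cases are as follows.

| $K$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Order of $EZ_K$ | $N^{1/2}\log N$ | $N^{5/8}$ | $N^{7/10}$ | $N^{3/4}\log N$ | $N^{19/24}$ |
| Conjecture (1.1) | $N^{6/11}$ | $N^{21/31}$ | $N^{60/79}$ | $N^{155/191}$ | $N^{126/149}$ |

The logarithm appears in $EZ_K$ exactly when $K=2^j+j-1$, that is, for $K=2,5,10,19,\dots$. It may help explain why simulations supported (1.1). On a log–log plot, $\sqrt N\log N$ has slope $1/2+1/\log N$, which does not fall to $6/11$ until $N=e^{22}$.

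One might try to get the mean from the result in [9], by multiplying the size $N^{(K+1)/(K+2)}$ by the chance $N^{-1/(K+2)}$ that stage 1 grows large enough. Theorem 2 shows that the product $N^{K/(K+2)}$ is $o(EZ_K)$ for all $K\ge2$. Thus, in contrast to the ordinary SIR model, the largest outbreaks make a negligible contribution to the mean.

The mean duration is governed by the last possible cut, which lies just before stage $K$.

THEOREM 3. *Let $K\ge2$ and $\beta=2^{1-K}$. There are constants $c,C>0$ such that, for large $N$ and all $t>0$,*

$$(1.5)\qquad P(\zeta>t)\le Ct^{-\beta}\exp(-ct/N^{1/3}).$$

*Moreover, $N^{-(1-\beta)/3}E\zeta$ converges to the positive, finite constant in (7.1).*

Section 2 treats the branching process. Section 3 contains the main estimate, which controls the loss of susceptibles on events of small probability. Section 4 gives the limit theorem for the stages after the cut. The three theorems are then proved in Sections 5, 6 and 7. The letters $c$ and $C$ stand for positive constants that may depend on $K$ and need not be the same at each occurrence.

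**2. A thinned branching process.** Consider the branching process obtained by setting the infection rate equal to one. Give each birth an independent mark, uniform on $[0,1]$. If we delete a birth at time $t$, with all its descendants, whenever its mark is at most $D(t-)/N$, we obtain the epidemic. If instead we delete the births whose marks are at most $\delta$, we obtain a branching process with birth rate $1-\delta$.

Let $W_i(\delta)$ be the number of individuals who pass through stage $i$ in the latter process. Write $W_i=W_i(0)$ and $W_0(\delta)=1$. Then

$$(2.1)\qquad Z_i\le W_i,\qquad\text{and}\qquad Z_i\ge W_i(\delta)\ \text{ on }\{Z_K\le\delta N\}.$$

The next lemma rests on the quadratic recursion used in Lemma 4.1 of [5]. The case $\delta=0$ is in [2].

LEMMA 2.1. *Let $1\le i\le K$ and $\beta=2^{-i}$. If $a\to\infty$ and $a\delta^2\to0$, then $P(W_i(\delta)>a)\sim a^{-\beta}/\Gamma(1-\beta)$. In particular, for all $a>0$,*

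$$(2.2)\qquad P(W_i>a)\le Ca^{-\beta},\qquad E[W_i\wedge a]\le Ca^{1-\beta}.$$

PROOF. Let $f_i=1-E(1-u)^{W_i(\delta)}$ for $0<u<1$, so $f_0=u$. Conditioning on the first event gives $(2-\delta)f_i=(1-\delta)(2f_i-f_i^2)+f_{i-1}$, or

$$(2.3)\qquad f_i^2+\delta f_i(1-f_i)=f_{i-1}.$$

When $\delta=0$, we get $f_i=u^\beta$. Hence $\sum_nP(W_i>n)s^n=(1-s)^{\beta-1}$, and the binomial series gives the result for $W_i$.

In general, (2.3) implies $\sqrt{f_{i-1}}-\delta\le f_i\le\sqrt{f_{i-1}}$. Take $u=1/a$. Since $\delta=o(\sqrt u)$, induction gives $f_i\sim u^\beta$, so

$$E[(1-u)^{W_i(\delta)}-(1-u)^{W_i}]=o(a^{-\beta}).$$

The integrand is nonnegative. For fixed $\eta>0$, it is bounded away from zero on $\{W_i(\delta)\le a,\ W_i>(1+\eta)a\}$, so this event has probability $o(a^{-\beta})$. Now let $\eta\to0$. □

We also need two bounds on survival probabilities. The exponent in the first is well known; see [4, 7].

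LEMMA 2.2. *The probability that the epidemic has an individual in one of the stages $1,\dots,i$ at time $t$ is at most $2(1+t)^{-2^{1-i}}$.*

PROOF. Let $q_i(t)$ be the same probability for the branching process with $\delta=0$, and let $q_0=0$. The backward equation is $q_i'+q_i^2=q_{i-1}$, with $q_i(0)=1$. The function $g_i(t)=2(1+t)^{-2^{1-i}}$ satisfies $g_i'+g_i^2\ge g_{i-1}$ for $i\ge1$. By comparison and induction, $q_i\le g_i$. □

For the second bound, recall that a family with birth rate $1-\delta$ and death rate one survives to time $t$ with probability $\delta/(e^{\delta t}-1+\delta)$, or $1/(1+t)$ if $\delta=0$. This is at most $e^{-\delta t/2}/t$. Therefore, from any state of the epidemic in which the stages before $r$ are empty and $D\ge\delta N$,

$$(2.4)\qquad P(X_r(t)>0)\le X_r(0)\,e^{-\delta t/2}/t.$$

**3. The key estimate.** Let $L=\log N$. For $\tau\ge1$ and $0\le r\le K$, define

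$$b_r=b_r(\tau)=N\tau^{r-K-1}.$$

Thus $b_{r+1}=\tau b_r$ and $b_K=N/\tau$. In the heuristic of Section 1, $b_r$ is the number who pass through stage $r$ when the time scale is $\tau$. Note that

$$(3.1)\qquad b_{j-1}(T_j)=T_j,\qquad b_j(T_j)=T_j^2,\qquad b_k(T_j)=z_j.$$

Let $Z_0$ denote the initial number of individuals in stage 1. The aim of this section is the following bound. Here and in the two lemmas, the meaning of "large $N$" does not depend on $\tau$ or $a$.

PROPOSITION 3.1. *Let $1\le j\le k$ and $x>0$. There is a constant $C_x$ such that, if $N$ is large, $b_{j-1}\ge L^4$ and $a\ge1$, then*

$$(3.2)\qquad P(Z_{j-1}\le a,\ Z_k>xb_k)\le C_x\,\frac{a^{1-2^{1-j}}}{b_{j-1}}.$$

We begin with a representation that is valid from any initial state. Let

$$J_r(t)=\int_0^tX_r(s)\,ds,\qquad H_r(t)=\int_0^tX_r(s)\frac{D(s)}N\,ds.$$

Take independent rate one Poisson processes $\Pi_r,\Pi_r'$ for $1\le r\le K$. We construct the epidemic so that, by time $t$, there have been $R_r(t)=\Pi_r(J_r(t))$ departures from stage $r$ and $\Pi_r'(J_r(t)-H_r(t))$ infections by stage $r$. Then $Z_r=R_r(\infty)$ for $r\ge1$. With $R_0=0$, we have

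$$(3.3)\qquad X_r(t)+H_r(t)=X_r(0)+R_{r-1}(t)+M_r(t),$$

where $M_r=[\Pi_r'(J_r-H_r)-(J_r-H_r)]-[\Pi_r(J_r)-J_r]$ is a martingale.

Let $G$ be the event that each of the $2K$ Poisson processes is within $L(\sqrt s+L)$ of $s$ for all $s\le2N$. Chernoff's bound at integer times, together with monotonicity, gives $P(G^c)\le e^{-cL^2}$ for large $N$. On $G$ we have $J_r(\infty)<2N$, because $R_r\le N<\Pi_r(2N)$. So on $G$, at all times,

$$(3.4)\qquad |R_r-J_r|\le L(\sqrt{J_r}+L),\qquad |M_r|\le2L(\sqrt{J_r}+L),$$

and in particular

$$(3.5)\qquad J_r/2-2L^2\le R_r\le2J_r+2L^2.$$

The first lemma says that once a stage has been active enough, the later stages are certain to use up many susceptibles.

LEMMA 3.1. *Let $1\le j\le K$, suppose $b_{j-1}\ge L^3$, and let $\rho=\inf\{t:J_j(t)\ge b_j\}$. For large $N$, on $G\cap\{\rho<\infty\}$ we have $D(\rho+K\tau)\ge8^{-K}N/\tau$, and hence*

$$(3.6)\qquad J_j(\infty)\le b_j+\int_\rho^{\rho+K\tau}X_j(t)\,dt+8^K\tau H_j(\infty).$$

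PROOF. We may assume that $D(\rho+K\tau)\le N/\tau$. For $j\le r\le K$, put $t_r=\rho+(r-j)\tau$ and $c_r=8^{j-r}$. We show by induction that $J_r(t_r)\ge c_rb_r$. Since $b_r\ge L^3$, this implies $R_r(t_r)\ge\Pi_r(c_rb_r)\ge c_rb_r/2$.

The case $r=j$ holds by the definition of $\rho$. Suppose the claim holds for some $r<K$, but $J_{r+1}(t_{r+1})<c_rb_{r+1}/8$. For $t\le t_{r+1}$, our assumption on $D$ gives $H_{r+1}(t)\le c_rb_r/8$. Also $b_{r+1}=b_r^2/b_{r-1}\le b_r^2/L^3$, so (3.4) gives $|M_{r+1}(t)|\le c_rb_r/8$ for large $N$. By (3.3), $X_{r+1}\ge c_rb_r/4$ throughout $[t_r,t_{r+1}]$. Integrating, we get $J_{r+1}(t_{r+1})\ge c_rb_{r+1}/4$, a contradiction.

It follows that $D(\rho+K\tau)\ge R_K(t_K)\ge8^{-K}b_K$. After time $\rho+K\tau$ we therefore have $dJ_j\le8^K\tau\,dH_j$, which gives (3.6). □

The second lemma passes an upper bound from one stage to all the later ones.

LEMMA 3.2. *Start with any number $Z_0$ of individuals in stage 1 and all others susceptible. Let $0\le i\le K$ and suppose $b_i\ge L^3\tau$. For large $N$, on $G\cap\{Z_i\le b_i\}$ we have $Z_r\le Cb_r$ for $i\le r\le K$.*

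PROOF. Suppose $r>i$ and $Z_{r-1}\le Cb_{r-1}$. Write $J=J_r(\infty)$. By (3.3) and (3.4),

$$X_r(t)+H_r(t)\le Cb_{r-1}+2L(\sqrt J+L)\qquad\text{for all }t.$$

If $J>b_r$, then (3.6) gives $J\le Cb_r+C\tau L(\sqrt J+L)$. Since $\tau^2L^2\le\tau b_{r-1}=b_r$, we obtain $J\le Cb_r+C\sqrt{b_rJ}$. Thus $J\le Cb_r$ in either case, and (3.5) completes the induction. □

PROOF OF PROPOSITION 3.1. Since $b_k(h\tau)\le b_k(\tau)/h$ for $h\ge1$, Lemma 3.2 provides a constant $h=h(x)$ such that, on $G$,

$$Z_k>xb_k(\tau)\quad\text{implies}\quad Z_j>b_j(h\tau).$$

Let $\tau'=5h\tau$ and $b_j'=b_j(\tau')$. Then $b_j(h\tau)\ge5b_j'$, and $b_{j-1}(\tau')\ge L^3$ for large $N$. Let $\rho$ be the time in Lemma 3.1, with $\tau'$ in place of $\tau$. On $G\cap\{Z_j>5b_j'\}$, (3.5) gives $J_j(\infty)\ge2b_j'$, so by (3.6),

$$b_j'\le\int_\rho^{\rho+K\tau'}X_j(t)\,dt+8^K\tau'H_j(\infty).$$

Let $\sigma_a$ be the first time at which $X_j(0)+R_{j-1}(t)>a$, so that $\sigma_a=\infty$ on $\{Z_{j-1}\le a\}$. Apply optional stopping and Fatou's lemma to (3.3). For every stopping time $\sigma$, we obtain

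$$(3.7)\qquad E[X_j(\sigma\wedge\sigma_a)+H_j(\sigma\wedge\sigma_a)]\le E[W_{j-1}\wedge2a]\le Ca^{1-2^{1-j}}.$$

The last step is (2.2) if $j\ge2$, and is trivial if $j=1$. We use (3.7) with $\sigma=\rho+s$ for $0\le s\le K\tau'$, and with $\sigma=\infty$. Markov's inequality then bounds the left side of (3.2) by

$$P(G^c)+C\tau'a^{1-2^{1-j}}/b_j'.$$

Finally, $\tau'/b_j'\le C_x/b_{j-1}$ and $P(G^c)\le1/N\le1/b_{j-1}$. □

COROLLARY 3.1. *For large $N$, we have $P(Z_k>z)\le Cp_i(z)$ whenever $0\le i\le k$ and $z\ge z_{i+1}$.*

PROOF. Since $p_k(z)=z^{-2^{-k}}$, the case $i=k$ follows from (2.1) and (2.2). Let $i<k$. We may assume $z\le N$, and choose $\tau$ so that $b_k(\tau)=z$. Then

$$(3.8)\qquad b_i^{-2^{-i}}=p_i(z).$$

By (3.1), we have $1\le\tau\le T_{i+1}$, so $b_i\ge T_{i+1}\ge L^4$. Apply Proposition 3.1 with $j=i+1$, $a=b_i$ and $x=1$. The remaining event $\{Z_i>b_i\}$ is empty if $i=0$, and has probability at most $Cp_i(z)$ otherwise. □

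**4. An epidemic with many initial cases.** For $m\ge1$, $v\in\{0,1\}$ and $\gamma\in\{0,2\}$, consider the system

$$(4.1)\qquad\begin{aligned}dA_1&=(\gamma-UA_1)\,ds+\sqrt{2vA_1}\,dB,\\ dA_r&=(A_{r-1}-UA_r)\,ds,\qquad 2\le r\le m,\\ dU&=A_m\,ds,\end{aligned}$$

where $B$ is a Brownian motion. We extend the coefficients to $\mathbb R^{m+1}$ by replacing each coordinate by its positive part. Nonnegative coordinates stay nonnegative, and there is no explosion, because the quadratic terms only push coordinates toward zero. The drift is locally Lipschitz, and the only noise coefficient is a Hölder-$1/2$ function of its own coordinate. So pathwise uniqueness holds by the Yamada–Watanabe criterion [11], and the martingale problem is well posed.

We will use the following consequence of Theorem 4.1 in Chapter 7 of [6]. A sequence of Markov jump processes converges weakly to the solution of (4.1) if the initial states converge, the jump sizes tend to zero uniformly, and the drifts and covariance rates converge locally uniformly to those of (4.1).

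We take $\gamma=0$ except in the proof of Proposition 5.2. Let

$$I_r=\int_0^\infty A_r(s)\,ds,\qquad S=\inf\{s:A_1(s)=0\}.$$

Write $P_y^{m,v}$ and $E_y^{m,v}$ for the law and expectation when $A_1(0)=y$ and the other coordinates start at zero.

The convergence of processes in the next lemma is due to Simatos [9], as is the convergence of the total size when $v=1$. We include a proof because we also need the totals for each stage and the duration.

LEMMA 4.1. *Let $0\le i<K$ and $m=K-i$. Suppose $\tau\to\infty$ and $\tau/b_i\to v\in\{0,1\}$. Start the epidemic with stages $1,\dots,i$ empty, and put*

$$A_r^N(s)=\frac{X_{i+r}(\tau s)}{b_{i+r-1}}\quad(1\le r\le m),\qquad U^N(s)=\frac{D(\tau s)}{b_K}.$$

*Suppose $(A^N(0),U^N(0))$ converges to a point whose first coordinate is positive. Then $(A^N,U^N)$ converges weakly to the solution of (4.1) from that point, and $R_{i+r}(\infty)/b_{i+r}\Rightarrow I_r$, where $0<I_r<\infty$ a.s. If $m=v=1$, then also $\zeta/\tau\Rightarrow S$.*

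PROOF. The drifts of the $A_r^N$ are exactly those in (4.1). On bounded sets, the drift of $U^N$ is $A_m^N+O(1/\tau)$, the variance rate of $A_1^N$ is $(\tau/b_i)(2-U^N/\tau)A_1^N$, and all other variance rates are $O(1/\tau)$. No coordinate jumps by more than $1/b_i\to0$. This proves the convergence of the processes.

In the limit, every $A_r$ is positive at small positive times. Hence $I_r>0$ and $U(1)>0$ a.s. Let $e_r(s)$ be the conditional mean of $A_r^N(1+s)$ given the epidemic up to time $\tau$, and let $e_0=0$. Because $U^N$ is nondecreasing, $e_r'\le e_{r-1}-U^N(1)e_r$. Therefore

$$e_r(s)\le C(1+s)^me^{-U^N(1)s}\sum_{n=1}^mA_n^N(1).$$

It follows that $\int_h^\infty A_r^N(s)\,ds\to0$ in probability as $N\to\infty$ and then $h\to\infty$. Thus $I_r<\infty$ a.s., and

$$J_{i+r}(\infty)/b_{i+r}=\int_0^\infty A_r^N(s)\,ds\Rightarrow I_r.$$

The law of large numbers for $\Pi_{i+r}$ allows us to replace $J_{i+r}$ by $R_{i+r}$.

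Now let $m=v=1$. Comparison with Feller's branching diffusion shows that $S<\infty$. Realize the convergence of the processes almost surely. Then $\liminf\zeta/\tau\ge S$. The first time $S_\eta^N$ at which $A_1^N\le\eta^2$ satisfies $\limsup S_\eta^N\le S$, and (2.4) gives $P(\zeta/\tau>S_\eta^N+\eta)\le\eta$. Since $\eta>0$ is arbitrary, $\zeta/\tau\to S$ in probability. □

When $v=0$, the system can be solved. Under $P_y^{m,0}$, let $\phi(s)=\int_0^sU$. Then $A_r(s)=ys^{r-1}e^{-\phi(s)}/(r-1)!$, and the equation $\phi''=A_m$ shows that $\phi(s)=\phi_m(y^{1/(m+1)}s)$. For $m=K-i$ and $1\le i<k$, a change of variables gives

$$(4.2)\qquad I_{k-i}=\kappa_i\,y^{(K-k+1)/(K-i+1)}.$$

**5. Proof of Theorem 1.** We first show that the square root rule is valid for the stages before the cut.

LEMMA 5.1. *If $1\le i\le k$, $\beta=2^{-i}$ and $1\ll a\ll T_i^2$, then $P(Z_i>a)\sim a^{-\beta}/\Gamma(1-\beta)$.*

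PROOF. Apply Lemma 3.2 with $\tau=T_i$, so that $b_i=T_i^2$. It gives $P(Z_i\le a,\ Z_K>\delta N)\le P(G^c)$ for $\delta=C/T_i$. By (2.1),

$$P(W_i(\delta)>a)-P(G^c)\le P(Z_i>a)\le P(W_i>a).$$

Since $a\delta^2\to0$, Lemma 2.1 applies to both sides. □

Next we join the two parts of the chain. Let $\mu_\beta$ be the measure on $(0,\infty)$ with $\mu_\beta((y,\infty))=y^{-\beta}/\Gamma(1-\beta)$. By a *test function* we mean a continuous $F:[0,\infty)\to[0,1]$ that vanishes near zero. Constants in this section may depend on $F$.

PROPOSITION 5.1. *Let $1\le i<k$, $\beta=2^{-i}$ and $m=K-i$. Suppose either that $\tau=T_{i+1}$ and $v=1$, or that $T_i\ll\tau\ll T_{i+1}$ and $v=0$. Then, for every test function $F$,*

$$b_i^\beta\,EF(Z_k/b_k)\to\int E_y^{m,v}F(I_{k-i})\,\mu_\beta(dy)<\infty.$$

PROOF. Write $a=b_i$, so that $b_r=a\tau^{r-i}$. The assumptions give $\tau/a\to v$, $a\ll\tau^2$ and $T_{i+1}\le a\ll T_i^2$. Fix $0<\varepsilon<1$. By Proposition 3.1 with $j=i+1$, and by (2.2),

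$$(5.1)\qquad a^\beta E[F(Z_k/b_k);\ Z_i/a\notin[\varepsilon,1/\varepsilon]]\le C(\varepsilon^{1-\beta}+\varepsilon^\beta)$$

for large $N$, where $C$ does not depend on $\varepsilon$.

Let $\sigma$ be the first time at which stages $1,\dots,i$ are all empty. The value of $Z_i$ is known at time $\sigma$. Choose $t=t(N)\le a^{2/3}$ with $\sqrt a\ll t\ll\tau$. By Lemma 2.2,

$$(5.2)\qquad P(\sigma>t)\le2t^{-2\beta}=o(a^{-\beta}).$$

We claim that on $G\cap\{\sigma\le t,\ Z_i\le a/\varepsilon\}$, for $i<r\le K$,

$$(5.3)\qquad X_r(\sigma)\le C_\varepsilon at^{r-i-1},\qquad J_r(\sigma)+R_r(\sigma)\le C_\varepsilon at^{r-i}.$$

Indeed, suppose that $R_{r-1}(\sigma)\le C_\varepsilon at^{r-i-1}$, which is true for $r=i+1$. By (3.3) and (3.4),

$$\sup_{s\le\sigma}X_r(s)\le C_\varepsilon at^{r-i-1}+2L(\sqrt{J_r(\sigma)}+L).$$

Now $J_r(\sigma)$ is at most $t$ times the right side, and $L^2t\ll a$. Hence $J_r(\sigma)\le C_\varepsilon at^{r-i}$. Substituting this back and using (3.5) proves (5.3) by induction.

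Because $t\ll\tau$, (5.3) shows that $X_r(\sigma)=o(b_{r-1})$ for $r\ge i+2$ and that $R_k(\sigma)=o(b_k)$. It also gives

$$D(\sigma)=R_K(\sigma)+\sum_rX_r(\sigma)\le C_\varepsilon at^{K-i}=o(b_K).$$

In particular, $D/N\le1/\tau$ up to time $\sigma$, so by (3.3) and (3.4),

$$|X_{i+1}(\sigma)-Z_i|\le C_\varepsilon(at/\tau+L\sqrt{at})=o(a).$$

Thus, on $\{Z_i\le a/\varepsilon\}$ and outside an event of probability $o(a^{-\beta})$, the state at time $\sigma$, scaled as in Lemma 4.1, is within a deterministic $o(1)$ of $(Z_i/a,0,\dots,0)$.

Lemma 4.1 holds for every convergent sequence of initial states. Hence the convergence is uniform over these states when $Z_i/a\in[\varepsilon,1/\varepsilon]$, and $y\mapsto E_y^{m,v}F(I_{k-i})$ is continuous. By Lemma 5.1, the measures $a^\beta P(Z_i/a\in\cdot)$ converge weakly to $\mu_\beta$ on $[\varepsilon,1/\varepsilon]$. The strong Markov property at $\sigma$ now gives

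$$a^\beta E[F(Z_k/b_k);\ Z_i/a\in[\varepsilon,1/\varepsilon]]\to\int_\varepsilon^{1/\varepsilon}E_y^{m,v}F(I_{k-i})\,\mu_\beta(dy).$$

Combine this with (5.1), which also shows that the limit is finite, and let $\varepsilon\to0$. □

For the largest outbreaks, there are no stages before the cut. As in Lemma 7.1 of [5], we wait until stage 1 reaches a small multiple of its natural scale. We describe the state at that time by means of a Doob transform.

PROPOSITION 5.2. *Let $\tau=T_1$, and start with $x=x(N)$ individuals in stage 1 and all others susceptible, where $1\le x\ll\tau$. For every test function $F$, the limits*

$$\Lambda(F)=\lim_{N\to\infty}\frac\tau xEF(Z_k/z_1)=\lim_{y\to0}\frac1yE_y^{K,1}F(I_k)$$

*exist, are finite and are equal. Moreover, $\Lambda(F)>0$ for some $F$ with compact support.*

PROOF. Here $b_0=\tau$, $b_1=\tau^2$ and $b_k=z_1$. Fix $\varepsilon>0$, let $n=\lceil\varepsilon\tau\rceil$, and let $\sigma$ be the first time at which $X_1=n$. Let $h\ge1/\varepsilon$ be a constant to be chosen below.

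We first discard the event $\{\sigma>h\tau\}$. By (2.4),

$$P(h\tau<\sigma<\infty)\le P(X_1(h\tau)>0)\le\varepsilon x/\tau.$$

Apply Lemma 3.2 with $i=1$ and with $\tau$ replaced by a large constant multiple of itself. This gives an $\eta=\eta(F)>0$ such that $F(Z_k/z_1)=0$ on $G\cap\{Z_1\le\eta\tau^2\}$. Downward jumps of $X_1$ are at least as frequent as upward ones. Therefore $X_1(2n-X_1)$ plus the number of jumps of $X_1$ is a supermartingale until $X_1$ hits $\{0,n\}$, and the mean number of jumps until then is at most $2nx$. Markov's inequality gives

$$P(\sigma=\infty,\ Z_1>\eta\tau^2)\le\frac{2nx}{\eta\tau^2}\le\frac{C\varepsilon x}\tau.$$

Altogether, $(\tau/x)E[F(Z_k/z_1);\ \sigma>h\tau]\le C\varepsilon+o(1)$.

The process $x^{-1}X_1(t)\exp(\int_0^tD(s)/N\,ds)$ is a mean one martingale. Use it as a density to define $P^*$. Under $P^*$, infections by stage 1 occur at total rate $(X_1+1)(1-D/N)$, departures from stage 1 occur at total rate $X_1-1$, and the other rates are unchanged. With the scaling of Lemma 4.1 for $i=0$,

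$$\frac\tau xE[F(Z_k/z_1);\ \sigma\le h\tau]=\frac\tau nE^*\left[\exp\left(-\int_0^{\sigma/\tau}U^N(s)\,ds\right)\Phi_N;\ \sigma\le h\tau\right].$$

Here $\Phi_N$ is the conditional mean of $F(Z_k/z_1)$ under $P$, given the epidemic up to time $\sigma$.

Under $P^*$, the drift of $A_1^N$ is $2-(A_1^N+1/\tau)U^N$. The other drifts and all covariance rates change by $o(1)$ on bounded sets. So $(A^N,U^N)$ converges to the solution of (4.1) with $m=K$, $v=1$ and $\gamma=2$, started at zero. Jointly with this, $R_k(\tau s)/b_k$ converges to $\int_0^sA_k$, since its drift is $A_k^N+o(1)$ and its variance rate tends to zero.

Let $\sigma^*$ be the time at which the limit $A_1$ hits $\varepsilon$. The diffusion coefficient is positive there, so $A_1$ exceeds $\varepsilon$ immediately afterward. Hence the hitting time is a.s. a continuous function of the path. Choose $h$ so that $P(\sigma^*=h)=0$. By Lemma 4.1 and the extended continuous mapping theorem, the last display converges to

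$$\Lambda_\varepsilon(F)=\frac1\varepsilon E\left[\exp\left(-\int_0^{\sigma^*}U\,ds\right)F\left(\int_0^{\sigma^*}A_k\,ds+I_k'\right);\ \sigma^*\le h\right].$$

Here $I_k'$ is the integral $I_k$ for a solution with $\gamma=0$ started from $(A,U)(\sigma^*)$.

The number $\Lambda_\varepsilon(F)$ does not depend on the sequence $x(N)$, and all limit points of $(\tau/x)EF(Z_k/z_1)$ lie in $[\Lambda_\varepsilon(F),\Lambda_\varepsilon(F)+C\varepsilon]$. Since $\varepsilon$ is arbitrary, the limit $\Lambda(F)$ exists and is the same for all such sequences.

When $\gamma=2$, the path $A_1$ is not identically zero on $[0,1]$, so $P(\sigma^*\le h)>0$ for small $\varepsilon$. As $0<I_k'<\infty$, we have $\Lambda(F)\ge\Lambda_\varepsilon(F)>0$ if $F=1$ on a large enough compact subset of $(0,\infty)$.

Finally, let $y_q\to0$. By Lemma 4.1, we can choose $N_1<N_2<\cdots$ so that, for $N=N_q$ and $x=\lceil y_q\tau\rceil$, the quantity $(\tau/x)EF(Z_k/z_1)$ is within $1/q$ of $y_q^{-1}E_{y_q}^{K,1}F(I_k)$. Take $x=1$ for the other values of $N$. Then $x\ll\tau$, so $y_q^{-1}E_{y_q}^{K,1}F(I_k)\to\Lambda(F)$. □

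PROOF OF THEOREM 1. (a) The case $i=k$ is Lemma 5.1, because $z_k=T_k^2$. For $i<k$, choose $\tau$ so that $b_k(\tau)=z$. Then $T_i\ll\tau\ll T_{i+1}$. By Proposition 5.1, (3.8) and (4.2), with $\beta=2^{-i}$,

$$\frac{P(Z_k>z)}{p_i(z)}\to\mu_\beta\big(\{y:\kappa_iy^{(K-k+1)/(K-i+1)}>1\}\big)=\frac{\kappa_i^{\alpha_i}}{\Gamma(1-\beta)}.$$

We may pass from test functions to an indicator here because the limit measure has no atoms.

(b) For $j\ge2$, Proposition 5.1 with $i=j-1$ and $v=1$ gives the result, with

$$(5.4)\qquad \nu_j(\cdot)=\int P_y^{K-j+1,1}(I_{k-j+1}\in\cdot)\,\mu_{2^{1-j}}(dy).$$

This measure is nonzero because $0<I_{k-j+1}<\infty$ a.s. For $j=1$, Proposition 5.2 shows that $T_1P(Z_k/z_1\in\cdot)$ converges vaguely on $(0,\infty)$ to the nonzero measure

$$(5.5)\qquad \nu_1(\cdot)=\lim_{y\to0}y^{-1}P_y^{K,1}(I_k\in\cdot).$$

No mass escapes to infinity, since Corollary 3.1 gives $T_1P(Z_k>xz_1)\le Cx^{-\alpha_0}$ for $x\ge1$.

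(c) Take $\tau=T_1L^{-3/(K+2)}$, so that $b_0=L^3\tau$. On $G$, Lemma 3.2 with $i=0$ gives $Z_k\le Cz_1L^{3(K-k+1)/(K+2)}$, which is at most $z_1L^3$ for large $N$. □

**6. Proof of Theorem 2.** Put $z_0=\infty$. Define $p(z)=p_i(z)$ for $z_{i+1}\le z<z_i$, and $p(z)=p_k(z)$ for $0<z<1$. By Corollary 3.1, $P(Z_k>z)\le Cp(z)$ for all $z>0$. By (3.1) and (3.8),

$$p_{i-1}(z_i)=p_i(z_i)=T_i^{-2^{1-i}}\qquad\text{for }1\le i\le k.$$

So $p$ is continuous and $z_jp(z_j)=N^\theta$. Because the $\alpha_i$ are decreasing,

$$(6.1)\qquad \frac{P(Z_k>xz_j)}{p(z_j)}\le\begin{cases}Cx^{-\alpha_j},&x\le1,\\ Cx^{-\alpha_{j-1}},&x\ge1.\end{cases}$$

Suppose $\alpha_j<1$. Since $\alpha_{j-1}>1$, the right side of (6.1) is integrable. Theorem 1(b) and dominated convergence give

$$N^{-\theta}EZ_k=\int_0^\infty\frac{P(Z_k>xz_j)}{p(z_j)}\,dx\to\int_0^\infty\nu_j((x,\infty))\,dx\in(0,\infty).$$

Suppose instead that $\alpha_j=1$, which forces $j<k$. On $[z_{j+1},z_j]$, we have $zp(z)=N^{1-2^{-j}}=N^\theta$. Since $\alpha_{j+1}<1<\alpha_{j-1}$, the integral of $p$ over the complement of this interval is $O(N^\theta)$. Inside the interval, substitute $z(s)=z_{j+1}(z_j/z_{j+1})^s$ to get

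$$\int_{z_{j+1}}^{z_j}P(Z_k>z)\,dz=N^\theta\log\frac{z_j}{z_{j+1}}\int_0^1\frac{P(Z_k>z(s))}{p_j(z(s))}\,ds.$$

The integrand is bounded. By Theorem 1(a), it tends to $\kappa_j/\Gamma(1-2^{-j})$ for each $0<s<1$. This proves (1.4), because

$$\log\frac{z_j}{z_{j+1}}=\frac{K-k+1}{(K-j+2)(K-j+3)}\log N.$$

It remains to compare $\theta$ with $k\lambda_K$. If $j=1$, then $\theta=k/(K+2)$. The inequality $\theta<k\lambda_K$ is then equivalent to $K+1<2^K$, which holds for $K\ge2$. If $j\ge2$, then $\alpha_{j-1}>1$ implies $2^{j-1}\le K-1$, so $2^{1-j}\ge1/(K-1)\ge K2^{-K}$. Since $\theta<1$, adding $j-2$ to its numerator and denominator cannot decrease it. Therefore

$$\theta\le\frac{k-2^{1-j}}{K+1}\le\frac{k(1-2^{-K})}{K+1}<\frac{k(1-2^{-K})}{K+1-2^{-K}}=k\lambda_K.\qquad\square$$

**7. Proof of Theorem 3.** In this section $k=K$, $\tau=T_K=N^{1/3}$ and $\beta=2^{1-K}$. We first show that no state can keep the epidemic going for much longer than $\tau$.

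LEMMA 7.1. *For large $N$, from any initial state, $P(\zeta\le12K\tau)\ge2^{-K}$.*

PROOF. By the Markov property, it is enough to show that $P(X_r(12\tau)>0)\le1/2$ whenever the stages before $r$ are initially empty. Let

$$\rho=\inf\{t:X_r(t)\le\tau\exp(J_r(t)/(4\tau^2))\}.$$

Before time $\rho$, the positive function $\exp(-J_r(t)/(4\tau^2))$, which starts at one, decreases at rate at least $1/(4\tau)$. Hence $\rho\le4\tau$.

Let $\delta=D(\rho)/N$. Since $D\ge R_r$ and $N=\tau^3$, (3.5) shows that on $G$,

$$X_r(\rho)\le\tau\exp(\delta\tau/2+L^2/\tau^2)\le2\tau e^{\delta\tau/2}.$$

Given any state at time $\rho$ that satisfies this inequality, (2.4) shows that stage $r$ survives for a further time $8\tau$ with probability at most $1/4$. Since $P(G^c)\le1/4$ for large $N$, the lemma follows. □

PROOF OF THEOREM 3. Use Lemma 2.2 up to time $t/2$, and Lemma 7.1 repeatedly after that. This gives

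$$P(\zeta>t)\le2(1+t/2)^{-\beta}(1-2^{-K})^{\lfloor t/(24K\tau)\rfloor},$$

which implies (1.5).

For the limit, we follow the proof of Proposition 5.1 with $i=K-1$ and $v=1$. Then $a=\tau$, and we define $\sigma$ and $t\ll\tau$ as in that proof. Fix $x>0$. By (5.2), (2.4) and (3.7),

$$\begin{aligned}P(Z_{K-1}\le\varepsilon\tau,\ \zeta>x\tau)&\le P(\sigma>t)+\frac{E[X_K(\sigma);\ Z_{K-1}\le\varepsilon\tau]}{x\tau-t}\\ &\le\big(o(1)+C\varepsilon^{1-\beta}/x\big)\tau^{-\beta}.\end{aligned}$$

So (5.1) holds with $F(\zeta/\tau)$ in place of $F(Z_k/b_k)$. The description of the state at time $\sigma$ is unchanged, and $\sigma=o(\tau)$ outside an event of probability $o(\tau^{-\beta})$. The strong Markov property, Lemma 5.1 and the last assertion of Lemma 4.1 therefore give

$$\tau^\beta EF(\zeta/\tau)\to\int E_y^{1,1}F(S)\,\mu_\beta(dy)$$

for every test function $F$. By (1.5), $\tau^\beta P(\zeta>x\tau)\le Cx^{-\beta}e^{-cx}$, which is integrable because $\beta<1$. Dominated convergence yields

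$$(7.1)\qquad N^{-(1-\beta)/3}E\zeta=\int_0^\infty\tau^\beta P(\zeta>x\tau)\,dx\to\int E_y^{1,1}[S]\,\mu_\beta(dy)<\infty.$$

The limit is positive because $S>0$ a.s. when $y>0$. □
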